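\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{ass}[theo]{Assumption}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A direct proof of polynomial deviation bounds for recurrent Harris processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Markov process in continuous time which satisfies a polynomial drift condition towards a petite set. By means of Nummelin splitting and the Fuk--Nagaev inequality, L\"ocherbach and Loukianova proved that time averages of a bounded function $f$ satisfy
$$
\PP_x\left(\left|\frac1t\int_0^t f(X_s)\,ds-\mu(f)\right|\geq\eps\right)
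\le \frac{K\,V(x)}{t^{p-1}}\left(\frac{\|f\|_\infty}{\eps}\right)^{\max(p,\,2p-2)},\quad p>1,
$$
where $V$ is the Lyapunov function, $p$ is determined by the drift, and $\mu$ is the invariant measure. We give a short, self-contained proof, made of a maximum principle, a Taylor formula and H\"older's inequality. It uses no regeneration, coupling, stopping time or martingale inequality, and one computation covers all $p>1$. Transition densities are no longer needed, and $V(x)$ improves to $V(x)^{1-1/p}$.
\end{abstract}

{\it Key words}: Harris recurrence, drift condition, deviation inequality, maximum principle.

{\it MSC 2020}: 60 J 25, 60 J 55, 60 F 10, 60 E 15

\section{Introduction}

Let $X$ be a Markov process in continuous time, positive recurrent in the sense of Harris, with invariant probability $\mu$. For bounded $f$ and $\eps>0$, the ergodic theorem gives
\begin{equation}\label{eq:erg}
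\PP_x\left(\left|\frac1t\int_0^t f(X_s)\,ds-\mu(f)\right|\geq\eps\right)\longrightarrow 0
\end{equation}
as $t\to\infty$. Suppose that $X$ satisfies the drift condition of Douc, Fort and Guillin (2009), formally $\mathcal A V\le -cV^\alpha+b1_B$ with $\mathcal A$ the generator and $B$ petite, and put $p=1/(1-\alpha)$. The main result of L\"ocherbach and Loukianova (2013), their Theorem 5.2, bounds the probability in (\ref{eq:erg}) by
\begin{equation}\label{eq:LL}
\frac{K\,V(x)}{t^{p-1}}\left(\frac{\|f\|_\infty}{\eps}\right)^{\gamma},
\qquad
\gamma=\begin{cases}2(p-1)&\text{if }p\geq2,\\ p&\text{if }1<p<2,\end{cases}
\end{equation}
for all $x$, all $t\geq1$ and $0<\eps<\|f\|_\infty$. The aim of this note is to derive (\ref{eq:LL}) directly from the drift inequality and the definition of a petite set.

We first review the earlier work. The proof of L\"ocherbach and Loukianova embeds $X$ in a split process, built from bridges of $X$. It converts the hitting time estimates of Douc, Fort and Guillin into moments of regeneration times, and then controls the number of life cycles and the sum over these cycles. The last two steps rest on the Fuk--Nagaev inequality when $p\geq2$ and on the Burkholder--Davis--Gundy inequality when $p<2$. Regeneration had been used for similar purposes by Douc, Guillin and Moulines (2008) for chains, and by L\"ocherbach, Loukianova and Loukianov (2011) for one-dimensional diffusions.

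A second group of results starts from a stationary process with a known rate of mixing. Here the basic tools are the moment inequalities of Rio (2000). They were applied by Cattiaux and Guillin (2008) to Markov processes, when $p-1$ is an integer, and by Melbourne (2009) to dynamical systems. For stationary chains, Dedecker, Gou\"ezel and Merlev\`ede (2018) obtain sharp maximal inequalities, with a Gaussian term when $p>2$; we do not aim at such refinements. These results do not apply as they stand in our setting. The process starts from a point, and it need not be mixing at all: the uniform rotation of a circle satisfies our hypotheses.

Our proof has two steps.
\begin{enumerate}
\item \emph{A maximum principle.} If $g$ is bounded and $|P_tg-g|\le t$ for all $t$, then $g$ differs from a constant by at most $CV^{1/p}$. To see this we start the process from a point where $g$ minus a multiple of $V^{1/p}$ is nearly maximal. This argument takes the place of splitting and of all moment estimates for return times.
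\item \emph{A damped Taylor formula.} We expand a bounded function of $\int_0^tf(X_s)\,ds$ to second order, with an exponential damping on the scale of the deviation. The Markov property then produces a truncated resolvent of $f$, to which the first step applies, and H\"older's inequality concludes.
\end{enumerate}

Several of the underlying ideas are known. Passing to powers of $V$ goes back to Jarner and Roberts (2002), and appears in continuous time in Douc, Fort and Guillin (2009). The estimate in the first step is of the kind obtained for Poisson's equation by Glynn and Meyn (1996); see Glynn, Lin and Liu (2025) for a recent treatment by regeneration. Analytic proofs of Harris type theorems, by other arguments, are due to Hairer and Mattingly (2011) and Ca\~nizo and Mischler (2023). Without the damping, the second step is a continuous time version of Rio's method for Marcinkiewicz--Zygmund inequalities; see Rio (2000), Dedecker and Doukhan (2003) and Dedecker and Merlev\`ede (2015). The use of a resolvent as an approximate solution of Poisson's equation is familiar from Kipnis and Varadhan (1986). What we add is the short proof of the first step, and the damping together with a bounded test function, which yields both cases of (\ref{eq:LL}) at once. No result from these papers is used below. In particular we neither use nor reprove the moment bounds for regeneration times of L\"ocherbach and Loukianova.

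Section \ref{sec:drift} states the drift condition and its elementary consequences. Section \ref{sec:osc} contains the maximum principle, and Section \ref{sec:dev} the deviation inequality, Theorem \ref{theo:main}. Section \ref{sec:ex} gives an example without transition densities, which also shows that the power of $t$ is optimal. For completeness, the appendix deduces the existence of $\mu$ from the maximum principle.

\section{Drift condition and powers of the Lyapunov function}\label{sec:drift}

Let $X=(X_t)_{t\geq0}$ be a time-homogeneous Markov process with c\`adl\`ag paths in a Polish space $E$. We denote by $\PP_x$ its law when $X_0=x$ and by $(P_t)_t$ its semigroup. A measurable set $B$ is \emph{petite} if there are a probability $a$ on $\RR_+$ and a finite non-zero measure $\nu$ on $E$ with
\begin{equation}\label{eq:petite}
\int_{\RR_+} P_u(y,\cdot)\,a(du)\geq\nu\qquad\text{for all }y\in B.
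\end{equation}
The following is our only hypothesis.

\begin{ass}\label{ass:drift}
There are a petite set $B$, a continuous function $V:E\to[1,\infty[$ and constants $b,c>0$, $0<\alpha<1$ such that, for all $x\in E$ and $t\geq0$,
\begin{equation}\label{eq:drift}
P_tV(x)+c\int_0^tP_sV^\alpha(x)\,ds\le V(x)+b\int_0^tP_s(x,B)\,ds.
\end{equation}
\end{ass}

\begin{rem}
This is Assumption 2.2 of L\"ocherbach and Loukianova (2013) with $\Phi(v)=cv^\alpha$. They also require transition densities, the strong Markov property, local compactness of $E$ and closedness of $B$. We omit the value $\alpha=0$, for which $p=1$ and there is nothing to prove.
\end{rem}

Throughout the paper we put
$$
p=\frac1{1-\alpha},\qquad q=p-1=\alpha p,\qquad k=\max(1,q),
$$
so that the exponent in (\ref{eq:LL}) is $\gamma=k+q$. The letters $C,C_1,C_2,\dots$ stand for constants depending only on $\alpha,b,c,a$ and $\nu(E)$.

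We write $\mu$ for the invariant probability of $X$ (see the appendix). From (\ref{eq:drift}) we get
\begin{equation}\label{eq:occ}
\int_0^tP_sV^\alpha(x)\,ds\le\frac{V(x)+bt}{c},\qquad \mu(V^\alpha)\le\frac bc.
\end{equation}
The first bound is immediate. By invariance it implies
$\mu(V^\alpha\wedge n)\le\mu\big(n\wedge\frac{V+bt}{ct}\big)$, and the second follows on letting $t\to\infty$ and then $n\to\infty$.

The $p$-th root of $V$ has a constant negative drift outside $B$.

\begin{lem}\label{lem:root}
Put $W=\frac pc\,V^{1/p}$ and $\beta=b/c$. Then for all $x$ and $t\geq 0$,
\begin{equation}\label{eq:root}
P_tW(x)+t\le W(x)+\beta\int_0^tP_s(x,B)\,ds.
\end{equation}
\end{lem}

\begin{proof}
By concavity, and since $1/p-1=-\alpha$,
$$W(y)\le W(x)+c^{-1}V(x)^{-\alpha}\big(V(y)-V(x)\big).$$
Integrate against $P_h(x,dy)$, and use (\ref{eq:drift}) and $V^{-\alpha}\le1$:
$$
P_hW(x)+\EE_x\int_0^h\left(\frac{V(X_s)}{V(X_0)}\right)^{\alpha}ds\le W(x)+\beta\int_0^hP_s(x,B)\,ds.
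$$
Take $h=t/n$, apply $P_{jh}$ to this inequality and sum over $0\le j<n$. All terms are finite because $P_sV\le V+bs$, and we obtain
$$
P_tW(x)+\EE_x\int_0^t\left(\frac{V(X_s)}{V(X_{h\lfloor s/h\rfloor})}\right)^{\alpha}ds\le W(x)+\beta\int_0^tP_s(x,B)\,ds.
$$
As $n\to\infty$, the ratio tends to $1$ at every continuity point $s$ of the path, hence for all but countably many $s$. Fatou's lemma gives (\ref{eq:root}).
\end{proof}

\section{Petite sets and a maximum principle}\label{sec:osc}

The next proposition is the only place where (\ref{eq:petite}) is used.

\begin{prop}\label{prop:max}
Grant Assumption \ref{ass:drift}. Let $g$ be bounded and measurable, with $|P_tg-g|\le t$ for all $t\geq0$. Then
$$
|g(x)-g(y)|\le C_1\left(V(x)^{1/p}+V(y)^{1/p}\right)\qquad\text{for all }x,y\in E.
$$
\end{prop}

\begin{proof}
Put $\eta=\nu(E)/4$ and fix $T$ with $a(]T,\infty[)\le\eta$. After subtracting a constant, we may assume that $0$ is a median of $g$ under $\nu$. Then $D=\{g\le0\}$ has $\nu(D)\geq2\eta$, so that (\ref{eq:petite}) gives
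\begin{equation}\label{eq:reachD}
\int_{[0,T]}P_u(y,D)\,a(du)\geq\eta\qquad\text{for all }y\in B.
\end{equation}

We shall bound the finite number $m=\sup_E(g-2W)$ from above, and may suppose $m>0$. The function $v=m+2W-g$ is non-negative, has infimum $0$, and satisfies $v\geq m$ on $D$. Choose $x$ with $v(x)\le1$. By Lemma \ref{lem:root} and the hypothesis on $g$,
\begin{equation}\label{eq:v}
P_tv(x)+t\le1+2\beta\int_0^tP_s(x,B)\,ds\qquad\text{for all }t\geq0.
\end{equation}
We use this twice. Taking $t=2$ and dropping $P_tv(x)\geq 0$, we find some $s\le2$ with $P_s(x,B)\geq1/(4\beta)$. Also, $P_tv(x)\le1+2\beta t$ for every $t$. With (\ref{eq:reachD}) and the semigroup property, these two facts yield
$$
\frac{m\eta}{4\beta}\le m\int_{[0,T]}P_{s+u}(x,D)\,a(du)\le\int_{[0,T]}P_{s+u}v(x)\,a(du)\le1+2\beta(T+2).
$$
Hence $m\le m_0:=4\beta\big(1+2\beta(T+2)\big)/\eta$, that is, $g\le2W+m_0$. The same holds for $-g$, which also has median $0$. Since $V\geq1$, the claim follows with $C_1=2p/c+m_0$.
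\end{proof}

We apply this to truncated resolvents.

\begin{lem}\label{lem:res}
Let $\|f\|_\infty\le1$, $\mu(f)=0$, $\lambda>0$, and put $g_r=\int_0^re^{-u/\lambda}P_uf\,du$ for $r\geq 0$. Then for all $r$ and $x$,
$$
|g_r(x)|^k\le C_2\,\lambda^{k-q}\,V(x)^\alpha.
$$
\end{lem}

\begin{proof}
The weight $w(u)=e^{-u/\lambda}1_{[0,r]}(u)$ is non-increasing on $\RR_+$, whence
$$
|P_tg_r-g_r|\le\int_0^tw(u)\,du+\int_t^\infty\big(w(u-t)-w(u)\big)\,du=2\int_0^tw(u)\,du\le2t.
$$
So Proposition \ref{prop:max} applies to $g_r/2$. Since moreover $|g_r|\le\lambda$, $k\geq q$ and $q/p=\alpha$,
$$
|g_r(x)-g_r(y)|^k\le(2\lambda)^{k-q}\,|g_r(x)-g_r(y)|^q\le(2\lambda)^{k-q}(4C_1)^q\big(V(x)^\alpha+V(y)^\alpha\big).
$$
Integrate with respect to $\mu(dy)$. As $\mu(g_r)=0$ and $k\geq1$, Jensen's inequality bounds the left side from below by $|g_r(x)|^k$. On the right side use $\mu(V^\alpha)\le b/c$ and $V\geq1$.
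\end{proof}

\section{Polynomial deviation inequality}\label{sec:dev}

We begin with centred functions and an arbitrary level $\lambda$.

\begin{prop}\label{prop:tail}
Grant Assumption \ref{ass:drift}. Let $\|f\|_\infty\le1$, $\mu(f)=0$ and $S_t=\int_0^tf(X_s)\,ds$. Then for all $x\in E$ and $t,\lambda>0$,
\begin{equation}\label{eq:tail}
\PP_x(|S_t|\geq\lambda)\le C_3\,\frac{t^{k-1}\,(V(x)+t)}{\lambda^{k+q}}.
\end{equation}
\end{prop}

\begin{proof}
1. \emph{The test function.} Put $\varphi(y)=|\tanh(y/\lambda)|^{2k}$. Since $k\geq1$, this is a $C^2$ function with $\varphi(0)=\varphi'(0)=0$. With $z=|\tanh(y/\lambda)|\le 1$ we have $\lambda|\varphi'(y)|\le2kz^{2k-1}$ and $\lambda^2|\varphi''(y)|\le2k(2k-1)z^{2k-2}+4kz^{2k}$. Therefore
\begin{equation}\label{eq:phi}
|\varphi''|+\lambda^{-1}|\varphi'|\le8k^2\lambda^{-2}\,\varphi^{1-1/k},
\end{equation}
where $\varphi^0=1$.

2. \emph{The damped Taylor formula.} Let $H_s=\varphi''(S_s)f(X_s)+\lambda^{-1}\varphi'(S_s)$. Along each path, $s\mapsto e^{s/\lambda}\varphi'(S_s)$ is absolutely continuous, vanishes at $0$ and has derivative $e^{s/\lambda}H_s$. Thus $\varphi'(S_u)=\int_0^ue^{-(u-s)/\lambda}H_s\,ds$, and by Fubini's theorem
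$$
\varphi(S_r)=\int_0^r\varphi'(S_u)f(X_u)\,du=\int_0^rH_s\int_s^re^{-(u-s)/\lambda}f(X_u)\,du\,ds.
$$
The variable $H_s$ is bounded and depends only on the path up to time $s$. The Markov property at time $s$ gives
\begin{equation}\label{eq:taylor}
\EE_x\varphi(S_r)=\int_0^r\EE_x\big[H_s\,g_{r-s}(X_s)\big]\,ds,
\end{equation}
where $g_{r-s}$ is the function of Lemma \ref{lem:res}.

3. \emph{H\"older's inequality.} Put $M=\sup_{r\le t}\EE_x\varphi(S_r)\le1$. Insert (\ref{eq:phi}) and Lemma \ref{lem:res} into (\ref{eq:taylor}), then apply H\"older's inequality for the measure $ds\otimes\PP_x$ and (\ref{eq:occ}):
\begin{align*}
M&\le8k^2\lambda^{-2}\int_0^t\EE_x\Big[\varphi(S_s)^{1-1/k}\big(C_2\lambda^{k-q}V(X_s)^\alpha\big)^{1/k}\Big]\,ds\\
&\le8k^2\lambda^{-2}\,(tM)^{1-1/k}\left(C_2\lambda^{k-q}\,\frac{V(x)+bt}{c}\right)^{1/k}.
\end{align*}
Solving for $M$, we get
\begin{equation}\label{eq:M}
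M\le C\,t^{k-1}\lambda^{-k-q}\,(V(x)+t).
\end{equation}
Finally, $\varphi(y)\geq(\tanh1)^{2k}$ for $|y|\geq\lambda$, so (\ref{eq:tail}) follows from Markov's inequality.
\end{proof}

The deviation inequality for time averages is now a matter of scaling.

\begin{theo}\label{theo:main}
Grant Assumption \ref{ass:drift} and put $p=1/(1-\alpha)$. There is a constant $K$, depending only on $\alpha,b,c,a$ and $\nu(E)$, with the following property. For every bounded measurable $f$, every $x\in E$, $t>0$ and $0<\eps\le\|f\|_\infty$,
\begin{multline}\label{eq:main}
\PP_x\left(\left|\frac1t\int_0^tf(X_s)\,ds-\mu(f)\right|\geq\eps\right)\\
\le\frac{K\,V(x)^\alpha}{t^{p-1}}\times
\begin{cases}
\big(\|f\|_\infty/\eps\big)^{2(p-1)}&\text{if }p\geq2,\\[2pt]
\big(\|f\|_\infty/\eps\big)^{p}&\text{if }1<p<2.
\end{cases}
\end{multline}
\end{theo}

\begin{rem}
Since $V^\alpha\le V$, this contains (\ref{eq:LL}). By integration, the bound extends to any initial law $\pi$, with $\pi(V^\alpha)$ in place of $V(x)^\alpha$. By (\ref{eq:occ}) this includes the stationary process, even when $\mu(V)=\infty$.
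\end{rem}

\begin{proof}
Put $\delta=\eps/\|f\|_\infty\le1$. Apply Proposition \ref{prop:tail} to $(f-\mu(f))/(2\|f\|_\infty)$, with $\lambda=\delta t/2$. Recalling that $\gamma=k+q$ and $p=q+1$, we see that the probability in (\ref{eq:main}) is at most
$$
K_0\,\delta^{-\gamma}t^{-q}+K_0\,\delta^{-\gamma}V(x)\,t^{-p},\qquad K_0=\max(1,2^\gamma C_3).
$$
For $t\geq1$ this is already (\ref{eq:LL}). To obtain (\ref{eq:main}), note that a probability which is at most $y+z$, with $y,z\geq 0$, is also at most $y+z^\alpha$. Here
$$
\big(K_0\,\delta^{-\gamma}V(x)\,t^{-p}\big)^\alpha\le K_0\,\delta^{-\gamma}V(x)^\alpha t^{-q},
$$
because $K_0\delta^{-\gamma}\geq1$ and $\alpha p=q$. So $K=2K_0$ will do.
\end{proof}

\begin{rem}
1. If $p\geq2$, then $k=q$. Multiplying (\ref{eq:M}) by $\lambda^{2q}$ and letting $\lambda\to\infty$ gives the moment bound $\EE_x|S_t|^{2(p-1)}\le C\,t^{p-2}(V(x)+t)$.

2. L\"ocherbach and Loukianova (2013), Remark 5.3, also allow initial laws under which their first regeneration time has a $p$-th moment. This case follows from Theorem \ref{theo:main} as well. Let $\tau$ be any random time with $\EE\tau^{p-1}<\infty$ such that $(X_{\tau+s})_s$ has law $\PP_\rho$, where $\rho(V^\alpha)<\infty$; for their regeneration time, $\rho$ has compact support. The integrals of $f(X_s)$ over $[0,t]$ and over $[\tau,\tau+t]$ differ by at most $2\tau\|f\|_\infty$. It is thus enough to apply the theorem under $\PP_\rho$ with $\eps/2$, and to add
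$\PP(\tau\geq\delta t/4)\le4^q\,\EE\tau^q\,t^{-q}\delta^{-\gamma}$.
\end{rem}

\section{Example}\label{sec:ex}

Theorem \ref{theo:main} applies to the diffusions and jump equations for which L\"ocherbach and Loukianova (2013) verify the drift condition. We add a process which lies outside their framework.

Fix $\theta>p>1$. Let $X$ move to the right on $\RR_+$ at unit speed and jump to $0$ at rate $\theta/(1+x)$. Starting from $x$, the first jump time $\sigma$ satisfies
$$\PP_x(\sigma>t)=\left(\frac{1+x}{1+x+t}\right)^\theta.$$
Thus $P_t(x,\cdot)$ has an atom at $x+t$, and no $\sigma$-finite measure dominates all these kernels. Compact sets are petite, because the resolvent $U=\int_0^\infty e^{-t}P_t\,dt$ satisfies $U(x,\cdot)\geq\EE_x[e^{-\sigma}]\,U(0,\cdot)$. For $V(x)=(1+x)^p$ and $\alpha=1-1/p$,
$$
\mathcal AV(x)=-(\theta-p)V(x)^\alpha+\frac{\theta}{1+x}.
$$
By Dynkin's formula, Assumption \ref{ass:drift} holds with $c=(\theta-p)/2$, $b=\theta$ and $B=\{V\le\theta/c\}$.

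The invariant measure is $\mu(dx)=(\theta-1)(1+x)^{-\theta}dx$. Take $f=1_{[0,1]}$. The time average of $f$ vanishes on the event $\{X_0>1,\ \sigma>t\}$, so that
$$
\PP_\mu\left(\left|\frac1t\int_0^tf(X_s)\,ds-\mu(f)\right|\geq\mu(f)\right)\geq\PP_\mu(X_0>1,\ \sigma>t)=(2+t)^{1-\theta}.
$$
As $\theta$ may be arbitrarily close to $p$, the exponent $p-1$ of $t$ in (\ref{eq:main}) cannot be increased.

\section{Appendix}

The existence of $\mu$ under a drift condition is well known, see Douc, Fort and Guillin (2009). It also follows quickly from Proposition \ref{prop:max}, whose proof did not involve $\mu$.

\begin{prop}
Under Assumption \ref{ass:drift}, $X$ has a unique invariant probability.
\end{prop}

\begin{proof}
Put $\bar P_t=t^{-1}\int_0^tP_u\,du$ and $\kappa=\min(1,q)$, and let $\|f\|_\infty\le1$. Proposition \ref{prop:max} applies to $\frac t2\bar P_tf$. Using $|\bar P_tf|\le1$ and $1\wedge z\le z^\kappa$, we get
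\begin{equation}\label{eq:ces}
|\bar P_tf(x)-\bar P_tf(y)|\le C\,t^{-\kappa}\big(V(x)^\alpha+V(y)^\alpha\big).
\end{equation}
For $s\geq1$, integrate against $\bar P_s(x,dy)$. The first bound in (\ref{eq:occ}) gives
$|\bar P_tf(x)-\bar P_s\bar P_tf(x)|\le CV(x)t^{-\kappa}$. Since $\bar P_s$ and $\bar P_t$ commute,
$$
|\bar P_tf(x)-\bar P_sf(x)|\le CV(x)\,(t^{-\kappa}+s^{-\kappa}),\qquad s,t\geq1.
$$
Hence $\bar P_t(x,\cdot)$ converges in total variation to a probability $\mu$, which does not depend on $x$ by (\ref{eq:ces}). It is invariant because $|\bar P_tP_uf-\bar P_tf|\le2u/t$. Any invariant probability $\mu'$ satisfies $\mu'(f)=\mu'(\bar P_tf)\to\mu(f)$, which proves uniqueness.
\end{proof}

\end{document}
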